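# Exact asymptotics of log-concave maximum likelihood in regression with convex constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider regression with i.i.d. errors and a regression function in a given convex set, and we study the estimator that maximizes the likelihood jointly over this set and all log-concave error densities. We show that to first order it equals the least squares estimator computed from a different error sequence, with an explicit variance $V(Q)$. This variance is strictly smaller than that of the true error distribution $Q$ unless $Q$ is Gaussian. It equals the reciprocal Fisher information if $Q$ is log-concave. The result holds for isotonic regression, and for linear regression with sub-Gaussian design under an arbitrary convex constraint of effective dimension $o(n)$. In both cases $Q$ needs only a finite mean and finite Fisher information. Smoothness classes are covered under a moment condition on the score.

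## 1. Introduction

Many regression models take the form $Y=\mu+\varepsilon\in\mathbb R^n$, where $\mu$ lies in a closed convex set $\mathcal M$ and the $\varepsilon_i$ are independent with an unknown centered distribution $Q$. Linear models, norm constraints, monotonicity and smoothness assumptions are examples. The standard estimator is least squares; see Chatterjee (2014) and Han and Wellner (2019) for its general theory.

Dümbgen, Samworth and Schuhmacher (2011), cited below as [DSS], proposed to estimate $\mu$ and the error density together, by maximum likelihood over $\mathcal M$ and all log-concave densities. This requires no choice of loss function, scale or bandwidth. They proved existence and consistency, in particular for isotonic regression and for linear models of dimension $o(n)$, and their simulations showed large gains over least squares. Consistency does not tell us how large the gain is, whether it survives in large models, or whether it becomes a loss when $Q$ is not log-concave.

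The aim of this paper is to answer these three questions. Suppose that $\mathcal M$ is invariant under adding constants, and write the least squares estimator as $\mu+\bar\varepsilon\mathbf 1+\Pi(\varepsilon)$, where $\Pi$ is a Euclidean projection. We prove that the maximum likelihood estimator satisfies
$$
\hat\mu\approx\mu+\bar\varepsilon\mathbf 1+\Pi(\xi),
$$
where $\xi_i$ is an explicit monotone function of $\varepsilon_i$ with variance $V(Q)\le\operatorname{Var}(Q)$. The inequality is strict for non-Gaussian $Q$, and $V(Q)$ is the Cramér–Rao bound for log-concave $Q$. In linear models the expansion holds over the whole range $q=o(n)$ of dimensions in which [DSS] obtained consistency, for sub-Gaussian designs, and it extends to every convex constraint.

Let us describe the closest earlier work. Adaptive estimators of a finite-dimensional parameter go back to van Eeden (1970), Stone (1975) and Bickel (1982), and they involve tuning parameters. For the log-concave maximum likelihood estimator of a center of symmetry, Laha (2021) proved the rate $n^{-2/5}$. Feng, Kao, Xu and Samworth (2024) use kernel smoothing and cross-fitting to attain the smallest variance among convex M-estimators in linear models of fixed dimension. They also show that the loss derived from the log-concave approximation of [DSS] can be considerably worse than that optimum. Young, Shah and Samworth (2026) adapt local polynomial regression to the error distribution. Bellec and Kuchibhotla (2019) give first order expansions of regularized estimators with a fixed smooth loss. In our problem the loss is nonsmooth, is fitted to the same data, and is infinite outside the range of the residuals. We know of no earlier limit theorem for this estimator in isotonic or constrained models.

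In Section 2 we rewrite the likelihood on the quantile scale and prove the variance inequality. Section 3 contains the expansion and its applications. All proofs are in Section 4.

## 2. Log-concave approximations on the quantile scale

Let $Q$ be a nondegenerate distribution on $\mathbb R$ with finite mean and distribution function $G$. Let $L(Q)$ be the maximum of $\int\log f\,dQ$ over all log-concave densities. We write $f=e^\psi$ for the maximizer, and $P$ and $F$ for its distribution and distribution function. On the interior of the support put $\lambda:=-d\psi'$, and call the points of $\operatorname{supp}\lambda$ *knots*.

We use the following facts from [DSS, Theorems 2.2 and 2.7 and their proofs]. The maximizer exists and is unique. The distributions $P$ and $Q$ have the same mean and convex support, $L(Q)=\int\psi\,dP$, and
$$
H(x):=\int_{-\infty}^x(G-F)\ge0,\qquad\text{with equality at all knots.}\tag{1}
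$$

### 2.1. A rank representation

Let $\mathcal J$ be the set of concave functions $J:(0,1)\to(0,\infty)$, extended by $J(0)=J(1)=0$. It is well known that $J_Q:=f\circ F^{-1}$ belongs to $\mathcal J$. Define
$$
\mathcal E(J,Q):=\int J(G(x))\,dx-\int_0^1\log J-1,\qquad
\Delta(J,\tilde J):=\int_0^1\Bigl(\frac J{\tilde J}-1-\log\frac J{\tilde J}\Bigr)\ge0 .
$$

**Theorem 2.1.** *We have $\mathcal E(J_Q,Q)=-L(Q)$, and for all $J\in\mathcal J$,*
$$
\mathcal E(J,Q)\ge-L(Q)+\Delta(J,J_Q).
$$

For an empirical distribution, $\int J(G)$ is the rank dispersion of Jaeckel (1972). So joint maximum likelihood is rank regression in which the scores are optimized too. The theorem is a relative of the entropy duality of Koenker and Mizera (2010). Density quantile functions also play a central role in Feng et al. (2024).

### 2.2. A variance inequality

For $2\le p<\infty$ consider the following assumption.

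**(E$_p$)** $Q$ has mean zero and an absolutely continuous density $g$ with $\int|g'/g|^pg<\infty$.

For $p=2$ the integral is the Fisher information $I(g)$. With $\varepsilon_i\sim Q$, put
$$
A:=\int g\,d\lambda,\qquad \xi_i:=-\psi'(\varepsilon_i)/A,\qquad V(Q):=\mathbb E\xi_1^2 .
$$
The next result is an analogue of the theorem of Chernoff and Savage (1958).

**Theorem 2.2.** *Under* (E$_p$) *we have $0<A<\infty$, $\mathbb E\xi_1=0$, $\mathbb E|\xi_1|^p<\infty$ and*
$$
V(Q)\le 1/I(f)\le\operatorname{Var}(Q).
$$
*The outer terms are equal if and only if $Q$ is Gaussian. If $g$ is log-concave, then $V(Q)=1/I(g)$.*

**Example 2.3.** For $g(x)=\frac12(1+x^2)^{-3/2}$, the approximation is the Laplace density [DSS, Example 2.9]. Here $V(Q)=1$, while $1/I(g)=5/6$ and $\operatorname{Var}(Q)=\infty$. For a centered gamma distribution with shape $r>2$, we get $V(Q)=(1-2/r)\operatorname{Var}(Q)$.

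## 3. Applications to regression problems

### 3.1. The general expansion

The distribution $Q$ is fixed, and everything else may depend on $n$. Let $\mathcal M\subset\mathbb R^n$ be closed and convex, with $\mu\in\mathcal M$ and $\mathcal M+\mathbb R\mathbf 1=\mathcal M$. The pair $(\mathcal M,\mu)$ may be random if it is independent of the errors.

We identify a vector with its empirical distribution when it is an argument of $L$ or $\mathcal E$. Let $\hat\mu$ be any maximizer of $L(Y-m)$ over $m\in\mathcal M$, normalized to have centered residuals. Let $\hat f$ be the fitted error density. Put
$$
T:=\{m-\mu:\ m\in\mathcal M,\ \bar m=\bar\mu\},\qquad \hat v:=\hat\mu-\mu-\bar\varepsilon\mathbf 1\in T,
$$
and let $\Pi$ be the Euclidean projection onto $T$.

We call the estimator *consistent* if it exists with probability tending to one, $|\hat\mu-\mu|_1=o_p(n)$, and $\int|\hat f-f|\to_p0$. By [DSS, Theorem 3.6], the following is sufficient.

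**(GC)** For each $c>0$, the bounded Lipschitz distance between the empirical distribution of $Y-m$ and its expectation tends to zero in probability, uniformly over $m\in\mathcal M$ with $|m-\mu|_1\le cn$.

Since the errors may have infinite variance, we measure distances with Huber's function: $\ell(x):=x^2$ for $|x|\le1$ and $\ell(x):=2|x|-1$ otherwise. Write $\ell(v):=\sum_i\ell(v_i)$, and let $|v|$ be the Euclidean norm. Let $D=D_n$ satisfy $1\le D=o(n)$; it plays the role of an effective dimension. Define
$$
\|v\|:=\inf\{s>0:\ell(v/s)\le D\},\qquad T(M):=\{v\in T:\|v\|\le M\}.
$$
Then $\|\cdot\|$ is a norm, $\|v\|\le|v|/\sqrt D$, and $T(M)\subset M\,T(1)$ for $M\ge1$.

Let $[v]_b$ be the coordinatewise truncation of $v$ to $[-b,b]$, and put
$$
\chi(v):=\sum_i\min(v_i^2,|v_i|^{p+1}).
$$
Below, $Z$ is a standard Gaussian vector, $e$ has i.i.d. coordinates, and both are independent of $T$.

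**(B.1)** There is a constant $C$ with $\bigl\|\sup_{v\in T(1)}|\langle e,v\rangle|\bigr\|_{L^p}\le CD\|e_1\|_{L^p}$ for all $n$ and $e$.

**(B.2)** For all $M$ and all large $b$,
$$
\sup_{v\in T(M)}\ \inf_{v'\in T+\mathbb R\mathbf 1}\bigl(|v'-[v]_b|_1+|v'-[v]_b|^2\bigr)=o_p(D).
$$

**(B.3)** For all $M$ and $0<\delta<b$, $\ \mathbb E\sup_{v\in T(M)}\langle Z,[v]_b-[v]_\delta\rangle=o(D)$.

**(B.4)** If $e_1$ has a fixed bounded distribution, then $\chi(\Pi(e))=O_p\bigl(D(D/n)^{1/p}\bigr)$.

Condition (B.1) bounds the local complexity of the model. The other three limit the role of large coordinates. None of them involves $Q$ or the likelihood.

**Theorem 3.1 (Expansion).** *Suppose that* (E$_p$) *and* (B.1)–(B.4) *hold and that the estimator is consistent. Then*
$$
\ell\bigl(\hat v-\Pi(\xi)\bigr)=o_p(D),\qquad|\Pi(\xi)|^2=O_p(D).
$$

In the following three models we verify all the conditions on $\mathcal M$, as well as consistency.

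### 3.2. Linear regression under any convex constraint

Let $\mu_i=c_0+\langle x_i,\theta_0\rangle$, where the intercept is free and $\theta_0$ lies in a closed convex set $\Theta\subset\mathbb R^q$. Let the $x_i$ be i.i.d., centered and isotropic, with sub-Gaussian norm bounded uniformly in $n$. Put $\Theta_r:=\{\theta-\theta_0:\theta\in\Theta,\ |\theta-\theta_0|\le r\}$, and let $w(\Theta_r)$ be its Gaussian width.

**Theorem 3.2 (Constrained linear regression).** *Assume* (E$_2$)*. Let $r=r_n\to0$ satisfy $nr^2\ge1$ and $w(\Theta_r)\le\sqrt n\,r^2$. Let $\hat\theta$ be a maximum likelihood estimator, and let $\theta^*$ be a constrained least squares estimator for the responses $\mu+\xi$. Then*
$$
|\hat v-\Pi(\xi)|^2=o_p(nr^2),\qquad|\hat\theta-\theta^*|=o_p(r).
$$

There is no restriction on $q$ or on the shape of $\Theta$, so $\ell_1$ and nuclear norm constraints are included. For $\Theta=\mathbb R^q$ we may take $r^2=q/n$.

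**Corollary 3.3 (Comparison with least squares).** *In the setting of Theorem 3.2:*

(a) *If $\Theta=\mathbb R^q$, $q\to\infty$ and $q/n\to0$, then $n|\hat\theta-\theta_0|^2/q\to_pV(Q)$.*

(b) *If the design is Gaussian and $\operatorname{Var}(Q)<\infty$, then for arbitrary $\Theta$ and all $\delta>0$,*
$$
\limsup_{n\to\infty}\ \sup_z\ \Bigl[\mathbb P\bigl(|\hat v|>z+\delta\sqrt n\,r\bigr)-\mathbb P\bigl(|\Pi(\varepsilon)|>z\bigr)\Bigr]\le0 .
$$

For log-concave $g$, the limit in (a) is the information bound of the model in which $g$ is known.

### 3.3. Nonparametric regression

**Theorem 3.4 (Isotonic regression).** *Assume* (E$_2$)*. Let $\mathcal M$ be the cone of nondecreasing vectors, and let $\max_i|\mu_i|=O(1)$. Then $\ell(\hat v-\Pi(\xi))=o_p(n^{1/3})$.*

For example, let $\mu_i=\mu(i/n)$ with $\mu'$ continuous and positive. Suppose $\mathbb E|\varepsilon_1|^{3/2}<\infty$, so that $\bar\varepsilon=o_p(n^{-1/3})$. Then the limit theorem of Brunk (1970) for least squares carries over at a uniformly drawn index $i$:
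$$
n^{1/3}(\hat\mu_i-\mu_i)\to_d\bigl(4V(Q)\mu'(X)\bigr)^{1/3}W.
$$
Here $X$ is uniform on $[0,1]$, and $W$ is independent of $X$ with Chernoff's distribution. Least squares has $\operatorname{Var}(Q)$ in place of $V(Q)$.

**Theorem 3.5 (Entropy classes).** *Let $\mathcal M$ consist of the values at the design points of $m+c$, where $c\in\mathbb R$ and $m$ ranges over a fixed convex class that is compact in supremum norm, with metric entropy $O(\delta^{-\alpha})$ for some $0<\alpha<2$. Put $r:=n^{-1/(2+\alpha)}$ and $D:=nr^2$. Suppose that $\sup_{v\in T(1)}|v|_\infty=O(r^s)$ for some $s\in(0,1]$. If* (E$_p$) *holds with $p=(2+\alpha)/s$, then $|\hat v-\Pi(\xi)|^2=o_p(D)$.*

The bound on $|v|_\infty$ holds for some $s$ whenever the functions are uniformly Hölder continuous and the design is a regular grid in a cube. This covers Hölder balls of order greater than half the dimension, and uniformly Lipschitz convex functions of up to three variables.

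**Remark 3.6.** The remainder in Theorem 3.1 is small relative to $D$. If the least squares error is itself of smaller order, the theorem gives only $\ell(\hat v)=o_p(D)$. We do not treat errors with infinite Fisher information, or the computation of a global maximizer.

## 4. Proofs

The letters $c,C$ denote positive constants that may change from line to line. For symmetrization, contraction and Lévy's inequality see Ledoux and Talagrand (1991).

For $J\in\mathcal J$ put $\nu_J:=-dJ'$. Concavity and positivity give
$$
|J'(t)|\le J(t)/\min(t,1-t).\tag{2}
$$

**Proof of Theorem 2.1.** Let $m$ be the mean of $Q$, and let $\rho_t(x):=tx+(-x)_+$. The integral
$$
\int\rho_t(x-y)\,Q(dx)=t(m-y)+\int_{-\infty}^yG
$$
is minimized exactly at the $t$-quantiles $y$. Its minimum is
$$
\Gamma_t(Q):=\int\bigl(\min(t,G)-tG\bigr)\,dx=\int_0^t(m-G^{-1}).\tag{3}
$$
The integral exceeds the corresponding one for $P$ by $H(y)$, and $\nu_{J_Q}$ is the image of $\lambda$ under $F$. Hence (1) gives
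$$
\begin{gathered}\Gamma_t(Q)\ge\Gamma_t(P)\ \text{ for all }t;\\ \text{for }t\in\operatorname{supp}\nu_{J_Q}\text{, equality holds and }F^{-1}(t)\text{ is a }t\text{-quantile of }Q.\end{gathered}\tag{4}
$$
On $(0,1)$ we have $J(u)=J(0+)(1-u)+J(1-)u+\int(\min(t,u)-tu)\,\nu_J(dt)$. Therefore
$$
\int J(G)=J(0+)(m-\inf\operatorname{supp}Q)+J(1-)(\sup\operatorname{supp}Q-m)+\int\Gamma_t(Q)\,\nu_J(dt).
$$
The first two terms are the same for $P$. So $\int J(G)\ge\int J(F)=\int_0^1J/J_Q$, with equality for $J=J_Q$. Since $\int_0^1\log J_Q=\int\psi\,dP=L(Q)$, both claims follow. $\square$

**Proof of Theorem 2.2.** Let $h^*$ be the decreasing rearrangement of $|g'/g|(\varepsilon_1)$ on $(0,1)$, and put $\bar J(t):=\int_0^{\min(t,1-t)}h^*$. This function is concave. Integration of $g'$ from either side, Hardy's inequality, and monotonicity of $\bar J(t)/t$ give
$$
g\le\bar J\circ G,\qquad\omega(\tau):=\Bigl(\int_0^\tau(\bar J(t)/t)^p\,dt\Bigr)^{1/p}\xrightarrow[\tau\to0]{}0,\qquad\bar J(t)\le\omega(t)\,t^{1-1/p}.\tag{5}
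$$
At a knot, $H$ has a minimum and is twice differentiable, so $G=F$ and $g\ge f$ there. Thus $J_Q\le\bar J$ on $\operatorname{supp}\nu_{J_Q}$.

If $J_Q(0+)>0$, the support has a finite left endpoint $x_0$ with $f(x_0+)>0=g(x_0)$, which contradicts $H\ge0$. So $J_Q(0+)=0$, and likewise $J_Q(1-)=0$. As $J_Q$ is affine on each interval outside $\operatorname{supp}\nu_{J_Q}$, we get $J_Q\le\bar J$ everywhere. By (2) and (5), $J_Q'\in L^p$, and $\int_0^1J_Q'=0$.

Put $U_i:=G(\varepsilon_i)$. Since $G=F$ at the knots and at the ends of the support, and $\psi'$ is constant in between, $\psi'(\varepsilon_i)=J_Q'(U_i)$ almost surely. In particular $\mathbb E\psi'(\varepsilon_1)^2=\int J_Q'^2=I(f)$. Integration by parts and (2) yield
$$
I(f)=\int J_Q\,d\nu_{J_Q}=\int f\,d\lambda\le A\le\int\bar J\,d\nu_{J_Q}\le C\sum_{j\ge1}2^j\bar J(2^{-j})^2<\infty .
$$
By the Cramér–Rao inequality,
$$
V(Q)=\frac{I(f)}{A^2}\le\frac1{I(f)}\le\operatorname{Var}(P)\le\operatorname{Var}(P)+2\int H=\operatorname{Var}(Q).
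$$
Equality throughout forces $P$ to be Gaussian and $H=0$, that is, $Q=P$. If $g=f$, then $A=I(g)$, which gives the remaining claims. $\square$

The proof of Theorem 3.1 needs six lemmas, in which its assumptions are in force. Let $\pi(k)$ be the index of the $k$th smallest error, and define
$$
R(h,v):=n\int_0^1h(u)\,v_{\pi(\lceil nu\rceil)}\,du,\qquad\Omega(h):=\sup\{|R(h1_I,v)|:\ v\in T(1),\ I\text{ an interval}\}.
$$

**Lemma 4.1.** (a) *We have $\|\Omega(h)\|_{L^p}\le CD\|h\|_{L^p(0,1)}$. This also holds conditionally on the order statistics of the errors, and $h$ may then depend on them.*

(b) *If $e_1$ is centered and $\phi$ is 1-Lipschitz with $\phi(0)=0$, then for $M\ge1$,*
$$
\mathbb E\sup_{v\in T(M)}\Bigl|\sum_ie_i\phi(v_i)\Bigr|\le CMD\|e_1\|_{L^p}.
$$

*Proof.* Part (b) follows from symmetrization, contraction and (B.1).

For (a), first replace $R(h,v)$ by $\sum_ih(U_i')v_i$ with independent uniform $U_i'$. This sum has mean zero because $v$ is centered. Symmetrize, and apply Lévy's inequality conditionally on $U'$, with the summands ordered by $U_i'$. This removes the supremum over $I$, and (B.1) gives the bound.

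Now let $X_i:=\lceil nU_i'\rceil$, and build a permutation $\varrho$ as follows. For each value $k$ that occurs, set $\varrho(i)=k$ for one randomly chosen $i$ with $X_i=k$. Match the remaining values and indices at random. By symmetry $\varrho$ is uniform. Given $\varrho$, the variable $X_i$ equals $\varrho(i)$ with probability $1-(1-1/n)^n$, and is otherwise uniform on the other values. If $R$ is formed with $\pi=\varrho^{-1}$, then for all $h$ and all centered $v$,
$$
\mathbb E\Bigl[\sum_ih(U_i')v_i\Bigm|\varrho\Bigr]=\bigl(1-(1-1/n)^{n-1}\bigr)R(h,v).
$$
The factor is at least $1/2$, so Jensen's inequality proves the bound. The conditional version holds because $(\pi,T)$ is independent of the order statistics. $\square$

Let $J_0$ be the function $J_Q$ of the empirical distribution of the true errors.

**Lemma 4.2.** *There is $K=K_n=O_p(1)$ such that, for all $1\le k\le l\le n$,*
$$
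U_{(k)}\le Kk/n,\qquad l-k\le K\bigl(n(U_{(l)}-U_{(k)})+k^{1/4}\bigr),\tag{6}
$$
*and $J_0\le K\bigl(\bar J+\bar J(1/n)\bigr)$ on $(0,1)$.*

*Proof.* Represent $U_{(k)}$ as $E_k/E_{n+1}$, with partial sums $E_k$ of standard exponential variables. The strong law gives the first bound in (6). It also gives $U_{(m+1)}-U_{(m')}\ge m/(Kn)$ for $1\le m<n$ and $m':=\lceil(m+1)/2\rceil$. The second bound in (6) follows from the Borel–Cantelli lemma, because $\mathbb P(E_{k+m}-E_k\le m/2)\le e^{-cm}$ is summable over $k\ge1$ and $m\ge k^{1/4}$. Since $g\le\bar J\circ G$, for $1/n\le t\le1/2$ and $m=\lfloor nt\rfloor$ we obtain
$$
\varepsilon_{(m+1)}-\varepsilon_{(m')}\ge t/(4K^2\bar J(t)).\tag{7}
$$

Let $t\le1/2$ lie in $\operatorname{supp}\nu_{J_0}$. By (4), an empirical $t$-quantile exceeds $\varepsilon_{(1)}$, so $t\ge1/n$. By (3), every distribution satisfies
$$
2\Gamma_t-\Gamma_{2t}=\int(t-|u-t|)_+\,dG^{-1}(u).
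$$
By (4), this quantity is no larger for the empirical distribution than for its approximation. For the former it is at least $t(\varepsilon_{(m+1)}-\varepsilon_{(m')})/2$. For the latter it is at most $2t^2/J_0(t)$, because the quantile density is $1/J_0$ and $J_0(u)\ge J_0(t)(t-|u-t|)/t$. So $J_0(t)\le16K^2\bar J(t)$.

Next, (4) at $t=2/n$ gives $(\varepsilon_{(2)}-\varepsilon_{(1)})/n\le4/(n^2J_0(0+))$ for $n\ge4$. Here we use that both quantile functions start at $\varepsilon_{(1)}$, and that $J_0\ge J_0(0+)/2$ on $(0,1/2]$. By (7), $J_0(0+)\le8K^2\bar J(1/n)$.

The upper half of $(0,1)$ is symmetric. The bound extends to all $t$, since $J_0$ is affine between the points considered and $\bar J$ is concave. Finally, enlarge $K$. $\square$

For $a\le1/4$, let $J^a\in\mathcal J$ agree with $J$ on $[a,1-a]$ and decrease linearly to zero outside. Then $J^a\le J$, and $J(u)\le2J(a)$ for $u\le a$. Hence for every distribution,
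$$
\mathcal E(J^a,\cdot)\le\mathcal E(J,\cdot)+4a.\tag{8}
$$

Fix $\eta\in(0,1)$. For $\tau\le1/8$ put
$$
t_j:=\tau2^{-j},\qquad\mathcal A:=\{t_j:\ j\ge1,\ t_j\ge\eta/n\},\qquad\mathcal T:=(0,\tau)\cup(1-\tau,1).
$$
Call $\kappa=\kappa_n(\tau)$ *negligible* if $\lim_{\tau\to0}\limsup_n\mathbb P(\kappa>\delta)=0$ for all $\delta>0$.

In the next two proofs we treat $(0,\tau)$ only, the other tail being symmetric. We condition on the order statistics. By Lemma 4.2 we may assume that (6) holds with a fixed $K$, and that $J_0\le C\bar J$ on $[\eta/(2n),1/2]$. Constants may depend on $K$ and $\eta$.

The following lemma is the main step. Whatever the estimator gains by fitting its extreme scores to the data is paid for by the term $\Delta$ in Theorem 2.1.

**Lemma 4.3.** *There is a negligible $\kappa$ such that, simultaneously for all $a\in\mathcal A$, all $J\in\mathcal J$ with $J=J^a$, and all $v\in T(1)$,*
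$$
\Bigl|\int_{\mathcal T}R(1_{(0,t)},v)\,\nu_J(dt)\Bigr|\le\kappa D\bigl(1+\Delta(J,J_0)/a\bigr).
$$

*Proof.* Let $I_j:=[t_j,2t_j)$. The integral over $(0,\tau)$ equals
$$
\frac{J(a)}aR(1_{(0,a)},v)-J'(\tau-)R(1_{(0,\tau)},v)+R(J_0'1_{[a,\tau)},v)+\sum_{j:\,t_j\ge a}R\bigl((J'-J_0')1_{I_j},v\bigr).\tag{9}
$$
Put $c_j:=\bar J(t_j)t_j^{1/p-1}$, so that $\sum_jc_j^p\le C\omega(\tau)^p$. Let $r_j$ be the maximum of $|J/J_0-1|$ on $[t_j/2,3t_j]$.

By (2), $\log(J/J_0)$ is $(4/t_j)$-Lipschitz on that interval. Integrating near the point where $r_j$ is attained gives $\Delta(J,J_0)\ge c\,t_j\min(r_j^3,r_j)$. Summing geometric series, we find
$$
\sum_{j:\,t_j\ge a}\bigl(r_j^{1/(8p)}+r_j\bigr)\le C\bigl(1+\Delta(J,J_0)/a\bigr).\tag{10}
$$

For $m\in\{2,4,8,\dots\}$, split $I_j$ into $m$ equal cells $B$. Let $B^-$ and $B^+$ be the adjacent intervals of the same length. On any of these intervals, the average slopes of $J$ and $J_0$ differ by at most $Cr_jm\bar J(t_j)/t_j$.

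Let $o_B$ be the average slope of $J_0$ on $B^-$ minus that on $B^+$. Then $\sum_Bo_B\le C\bar J(t_j)/t_j$ by (2). By concavity, the oscillations of $J_0'$ and $J'$ on $B$ are at most $o_B$ and $o_B+Cr_jm\bar J(t_j)/t_j$, respectively.

A monotone function on $B$, minus its average, is a signed mixture of indicators of subintervals, with total weight equal to its oscillation. Therefore
$$
\bigl|R((J'-J_0')1_{I_j},v)\bigr|\le\sum_B\Omega(1_B)\bigl(2o_B+Cr_jm\bar J(t_j)/t_j\bigr)\le Dc_jW_{j,m}\bigl(m^{-1/p}+r_jm^2\bigr).
$$
Here $W_{j,m}$ does not depend on $J$ or $v$, and $\|W_{j,m}\|_{L^p}\le C$ by Lemma 4.1. Put $W_j:=\sum_mm^{-1/(2p)}W_{j,m}$, so that $\|W_j\|_{L^p}\le C$. Choosing $m$ of order $\max(2,r_j^{-1/4})$ bounds the last display by
$$
CDc_jW_j\bigl(r_j^{1/(8p)}+r_j\bigr).
$$
Since $\|\max_jc_jW_j\|_{L^p}\le C\omega(\tau)$, inequality (10) settles the sum in (9).

Each of the first two terms in (9) is at most $C(1+r_j)(\bar J(t_j)/t_j)\,\Omega(1_{(0,2t_j)})$, with $t_j=a$ and $j=1$ respectively. They are handled by the same maximal bound and (10). The third term is at most $\Omega(J_0'1_{[\eta/n,\tau)})$, whose $L^p$ norm is at most $CD\omega(\tau)$. $\square$

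For $v\in\mathbb R^n$ define
$$
\Phi_t(v):=n\bigl(\Gamma_t(\varepsilon-v)-\Gamma_t(\varepsilon)\bigr),\qquad S(y,v):=\sum_i\int_0^{v_i}\bigl(1\{\varepsilon_i\le y+x\}-G(y)\bigr)dx .
$$
For centered $v$ we have $S(y,v)=\sum_i[\rho_t(\varepsilon_i-v_i-y)-\rho_t(\varepsilon_i-y)]$, a form of the identity of Knight (1998). Let $y$ and $y'$ be $t$-quantiles of $\varepsilon-v$ and $\varepsilon$. Then
$$
S(y,v)\le\Phi_t(v)\le S(y',v),\qquad R(1_{(0,t)},v)\le\Phi_t(v).\tag{11}
$$
The last inequality follows from (3), because sorting minimizes lower partial sums.

The projection inequality gives
$$
|\Pi(e)|^2\le\langle e,\Pi(e)\rangle\le\max\bigl(1,|\Pi(e)|/\sqrt D\bigr)\sup_{v\in T(1)}\langle e,v\rangle.
$$
So by (B.1),
$$
|\Pi(e)|=O_p(\sqrt D),\quad\text{uniformly over }\|e_1\|_{L^p}\le C.\tag{12}
$$

**Lemma 4.4.** *Let $w=\Pi(e)$ with $e_i=h(U_i)$, where $h$ is fixed, bounded, and constant on each of $(0,\sigma)$ and $(1-\sigma,1)$. Let $a_0\in\mathcal A$ satisfy $\eta D/n\le a_0<2\eta D/n$, and let $\nu:=\nu_{J_0^{a_0}}$. Then, for a negligible $\kappa$,*
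$$
\int_{\mathcal T}\bigl(\Phi_t(w)-R(1_{(0,t)},w)\bigr)\nu(dt)\le\kappa D .
$$

*Proof.* By (2) and (5), $\nu(I_j)\le C\bar J(t_j)/t_j$ and $\nu((0,\tau))\le C\bar J(a_0)/a_0=o((n/D)^{1/p})$. Thus (B.4) gives
$$
\chi(w)\,\nu((0,\tau))=o_p(D).\tag{13}
$$
Put $y_t:=\varepsilon_{(\lceil nt\rceil)}$. By (11), the integrand is at most $\sum_kb_t(k,w_{\pi(k)})$, where
$$
b_t(k,z):=\int_0^z\Bigl(1\{\varepsilon_{(k)}\le y_t+x\}-\min\bigl(1,(nt-k+1)_+\bigr)\Bigr)dx\ge0 .
$$
Let $N:=\#\{i:U_i<\sigma\}$ and $\tau<\sigma/4$. With probability tending to one, $N\ge n\sigma/2$ and $G(y_\tau)<\sigma/2$. Since $g$ is bounded, we then have $b_t(k,z)\le|z|1\{|z|\ge c\sigma\}$ for $k>N$. By (13), these $k$ contribute $o_p(D)$.

Now condition also on $T$ and on $\pi(k)$ for $k>N$. This fixes $w$, while $\pi(1),\dots,\pi(N)$ is a uniform ordering of the remaining indices. With the empirical distribution function $\hat G$ of the errors, the conditional mean of $\sum_{k\le N}b_t(k,w_{\pi(k)})$ is at most
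$$
\frac1N\sum_{i=1}^n\sum_{k=1}^nb_t(k,w_i)=\frac nN\sum_i\int_0^{w_i}\bigl(\hat G(y_t+x)-t\bigr)dx .
$$
For $t\ge\eta/n$, (6) gives $G(y_t)\le C_1t$ and
$$
|\hat G(y_t+x)-t|\le C|G(y_t+x)-G(y_t)|+C(nt)^{1/4}/n .
$$
If $G(y_t+x)\le2C_1t$, the increment of $G$ is at most $C\bar J(t)|x|$. Otherwise it is at most $C\min(|x|^p,1)$, because $G^{1/p}$ is Lipschitz by (5).

Integrate against $\nu$ and use $|w|_1\le\sqrt n|w|$. The conditional mean of the total contribution is at most $C/\sigma$ times
$$
|w|^2\sum_{t_j\ge a_0}\frac{\bar J(t_j)^2}{t_j}+\chi(w)\,\nu((0,\tau))+|w|\sum_{t_j\ge a_0}\frac{\bar J(t_j)}{\sqrt{t_j}}(nt_j)^{-1/4}.
$$
The two sums are at most $C\omega(\tau)^2$ and $C\omega(\tau)$. Now apply (12), (13) and Markov's inequality. $\square$

For the central quantiles we need a contraction inequality with an extra monotone parameter.

**Lemma 4.5.** *Let $0\in V\subset\mathbb R^n$. Let $\phi_i(y,x)$ be monotone in $y$ and 1-Lipschitz in $x$, with $\phi_i(y,0)=0$. Then, for independent random signs $\varsigma_i$,*
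$$
\mathbb E\sup_{y,\,v\in V}\Bigl|\sum_i\varsigma_i\phi_i(y,v_i)\Bigr|\le C\,\mathbb E\sup_{v\in V}\langle Z,v\rangle .
$$

*Proof.* Fix $v$, and consider the curve $y\mapsto(\phi_i(y,v_i))_i$. The squared distance between two of its points is at most $\sum_i2|v_i||\phi_i(y,v_i)-\phi_i(y',v_i)|$. This is an increment of a monotone function of total variation at most $4|v|^2$. So the curve has a $2^{-k}|v|$-net with at most $4^{k+1}+1$ points.

Let $(V_k)$ be an admissible sequence for $V$ in the sense of generic chaining. The union of these nets over $v\in V_k$ has at most $2^{2^{k+3}}$ points. Hence the union of all curves has $\gamma_2$-functional at most $C(\gamma_2(V)+\sup_V|v|)$. The generic chaining bound and the majorizing measure theorem [Talagrand (2005)] complete the proof. $\square$

For a finite measure $\alpha$ put $S_\alpha(v):=\int S(y,v)\,\alpha(dy)$, which is convex in $v$. Define also
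$$
\zeta_i^\alpha:=\int\bigl(G(y)-1\{\varepsilon_i\le y\}\bigr)\alpha(dy),\qquad\beta_\alpha(z):=\int\!\!\int_0^z\bigl(G(y+x)-G(y)\bigr)dx\,\alpha(dy).
$$

**Lemma 4.6.** *Let $\alpha_n$ be random measures on a fixed compact interval that converge weakly in probability to a nonrandom $\alpha$. They may depend on all the data. For fixed $M$ and $b$, uniformly over $u=[v]_b$ with $v\in T(M)$,*
$$
S_{\alpha_n}(u)=-\langle\zeta^\alpha,u\rangle+\sum_i\beta_\alpha(u_i)+o_p(D).
$$

*Proof.* Note that $|u|^2\le CD$. Cover the interval by disjoint cells $B$ of length at most $\delta<b$ whose endpoints are not atoms of $\alpha$, and pick $y_B\in B$. For $y\in B$,
$$
S(y,u)-\mathbb ES(y,u)-\sum_i\bigl(1\{\varepsilon_i\le y_B\}-G(y_B)\bigr)u_i\tag{14}
$$
is the centered version of $\sum_i\int_0^{u_i}(1\{\varepsilon_i\le y+x\}-1\{\varepsilon_i\le y_B\})\,dx$.

Split each integral at $[v_i]_\delta$. The first part is a function of $y$ and $v_i1\{|\varepsilon_i-y_B|\le2\delta\}$. The second is a function of $y$ and $[v_i]_b-[v_i]_\delta$. Given $\varepsilon_i$, both functions satisfy the assumptions of Lemma 4.5. By symmetrization, (B.1) and (B.3), the expected supremum of the modulus of (14) over $y\in B$ and $v$ is at most $C\delta^{1/p}D+o(D)$.

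Let $\omega_g$ be the modulus of continuity of $g$. Then $|\mathbb ES(y,u)-\mathbb ES(y_B,u)|\le\omega_g(\delta)|u|^2$. Moreover $\alpha_n(B)\to_p\alpha(B)$, while $\mathbb ES(y_B,u)$ and the linear term in (14) are uniformly $O_p(D)$.

So the claim holds with $\sum_B\alpha(B)\delta_{y_B}$ in place of $\alpha$, up to an error $O_p((\delta^{1/p}+\omega_g(\delta))D)$ with constants independent of $\delta$. Returning to $\alpha$ costs an error of the same order, by Lemma 4.1(b). Let $\delta\to0$. $\square$

**Proof of Theorem 3.1.** *Step 0: choice of parameters.* We use only levels $\tau$ for which $\tau$ and $1-\tau$ are not atoms of $\nu_{J_Q}$. Let $\lambda_\tau$ be the restriction of $\lambda$ to $[F^{-1}(\tau),F^{-1}(1-\tau)]$. Write $\zeta^\tau$ and $\beta_\tau$ for the objects defined above with $\alpha=\lambda_\tau$, and put $A_\tau:=\beta_\tau''(0)=\int g\,d\lambda_\tau$.

Since $G=F$ at the knots, $\zeta_i^\tau$ is the centered version of $-J_Q'$ evaluated at the truncation of $U_i$ to $[\tau,1-\tau]$. Hence $\zeta_1^\tau/A_\tau\to\xi_1$ in $L^p$ as $\tau\to0$.

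The function $\beta_\tau''(x)=\int g(y+x)\lambda_\tau(dy)$ is continuous, and it increases as $\tau$ decreases. So there are $c_*,x_*>0$ such that for all small $\tau$, all $|x|\le x_*$ and all $z$,
$$
\beta_\tau(z)-\beta_\tau(x)-\beta_\tau'(x)(z-x)\ge c_*\ell(z-x),\qquad\int\min(G,1-G)\,d\lambda_\tau\ge4c_* .\tag{15}
$$

Fix $\gamma\in(0,1)$. "With high probability" will mean outside an event whose probability is eventually below a prescribed tolerance; only finitely many such events occur. For small $\sigma$ put $e:=\zeta^\sigma/A_\sigma$ and $w:=\Pi(e)$. By (12), there is $M\ge2$, independent of $\sigma$, such that $|w|$ and $|\Pi(\xi)|$ are at most $(M-1)\sqrt D$ with high probability. Set
$$
\eta:=c_*\gamma^2/(30M^2).
$$
We then choose $\sigma$ small, $\tau<\sigma/4$ small, and $b$ large, in this order.

As $|w-\Pi(\xi)|^2\le\langle e-\xi,w-\Pi(\xi)\rangle$, condition (B.1) gives $\|w-\Pi(\xi)\|\le\gamma$ with high probability for small $\sigma$. It suffices to show that $\|\hat v-w\|\le\gamma$ with high probability.

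*Step 1: removing the tails.* Let $\Lambda:=\max(1,\|\hat v\|)$. By consistency, $\Lambda D\le\max(D,\ell(\hat v))=o_p(n)$. So we can choose $a\in\mathcal A$ with $\eta\Lambda D/n\le a<2\eta\Lambda D/n$. Choose $a_0$ as in Lemma 4.4.

Let $\hat J$ be the function $J_Q$ of $\varepsilon-\hat v$. Theorem 2.1 and (8) give
$$
\begin{aligned}
-nL(\varepsilon-\hat v)&\ge-nL(\varepsilon)+n\Delta(\hat J^a,J_0)+\int\Phi_t(\hat v)\,\nu_{\hat J^a}(dt)-4na,\\
-nL(\varepsilon-w)&\le-nL(\varepsilon)+\int\Phi_t(w)\,\nu_{J_0^{a_0}}(dt)+4na_0,
\end{aligned}
$$
as well as $\Delta(J_0^{a_0},J_0)\le4a_0$. By optimality of $\hat v$, the first left side is at most the second.

Restrict $\nu_{\hat J}$ and $\nu_{J_0}$ to $[\tau,1-\tau]$. Let $\hat\lambda$ and $\lambda^0$ be their images under the quantile functions of the log-concave approximations of $\varepsilon-\hat v$ and $\varepsilon$, respectively. By (4) and (11), the range $[\tau,1-\tau]$ contributes at least $S_{\hat\lambda}(\hat v)$ to the first integral and at most $S_{\lambda^0}(w)$ to the second.

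Choose $\tau$ so that $\kappa\le\eta$ with high probability in Lemmas 4.3 and 4.4. By (11) and Lemma 4.3, the contribution of $\mathcal T$ to the first integral is at least
$$
-\eta\Lambda D\bigl(1+\Delta(\hat J^a,J_0)/a\bigr)\ge-\eta\Lambda D-n\Delta(\hat J^a,J_0).
$$
Its contribution to the second is at most $5\eta MD+\eta D$, by both lemmas. The $\Delta$ terms cancel, and we obtain
$$
S_{\hat\lambda}(\hat v)\le S_{\lambda^0}(w)+23\eta M\Lambda D .
$$

Both fitted densities converge to $f$ in $L^1$ in probability, by consistency and [DSS, Theorem 2.15]. For log-concave densities this implies locally uniform convergence inside the support. Therefore $\hat\lambda$ and $\lambda^0$ converge weakly in probability to $\lambda_\tau$, with supports in a fixed compact interval with probability tending to one.

By (B.4),
$$
\sum_iw_i^21\{|w_i|>\delta\}=o_p(D)\quad\text{for every }\delta>0.\tag{16}
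$$
In particular $|w-[w]_b|_1=o_p(D)$. All terms in Lemma 4.6 are Lipschitz with respect to $|\cdot|_1$, so $S_{\lambda^0}(w)$ and $S_{\hat\lambda}(w)$ both equal $-\langle\zeta^\tau,w\rangle+\sum_i\beta_\tau(w_i)+o_p(D)$. Hence, with high probability,
$$
S_{\hat\lambda}(\hat v)-S_{\hat\lambda}(w)\le24\eta M\Lambda D.\tag{17}
$$

*Step 2: growth around $w$.* Let $v\in T$ with $\|v-w\|=\gamma$. Then $v\in T(M)$. Put $u:=[v]_b$. All bounds in this step are uniform in $v$. For $|y|\le b/2$,
$$
S(y,v)-S(y,u)\ge\sum_i(|v_i|-b)_+\Bigl(\min\bigl(G(y),1-G(y)\bigr)-1\{|\varepsilon_i|\ge b/2\}\Bigr).
$$
Center the indicators, and apply Lemma 4.1(b) and (15). For large $b$, with high probability,
$$
S_{\hat\lambda}(v)-S_{\hat\lambda}(u)\ge2c_*|v-u|_1-\eta D.\tag{18}
$$

By (16), $\sum_i(\beta_\tau'(w_i)-A_\tau w_i)^2=o_p(D)$, and the indices with $|w_i|>x_*$ contribute $o_p(D)$ to $\ell(u-w)$. So Lemma 4.6, (15) and convexity of $\beta_\tau$ give
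$$
S_{\hat\lambda}(u)-S_{\hat\lambda}(w)\ge c_*\ell(u-w)+A_\tau\langle w-e,u-w\rangle+A_\tau\langle e-\zeta^\tau/A_\tau,u-w\rangle-o_p(D).\tag{19}
$$
By Lemma 4.1(b), the third term is at least $-\eta D$ with high probability if $\sigma$ is small, whatever $\tau\le\sigma$ and $b$ are.

For the second term, take $v'=v''+c'\mathbf 1$ from (B.2), with $v''\in T$. The projection property gives $\langle w-e,v''-w\rangle\ge0$. Since $e$ is bounded and $|w|\le M\sqrt D$, we have $\langle w-e,u-v'\rangle=o_p(D)$. Finally $n|c'|\le|v'-u|_1+|u-v|_1=O_p(D)$, so $\langle w-e,c'\mathbf 1\rangle=-nc'\bar e=o_p(D)$. Thus the second term is at least $-o_p(D)$.

Add (18) and (19), and use that $\ell$ is 2-Lipschitz. With high probability,
$$
S_{\hat\lambda}(v)-S_{\hat\lambda}(w)\ge c_*\ell(v-w)-3\eta D\ge(c_*\gamma^2-3\eta)D.\tag{20}
$$

*Step 3: conclusion.* Suppose that $s:=\|\hat v-w\|/\gamma\ge1$. Then $\Lambda\le Ms$. Apply (20) to $v=w+(\hat v-w)/s$. Convexity of $S_{\hat\lambda}$ and (17) yield
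$$
s(c_*\gamma^2-3\eta)D\le24\eta M^2sD,
$$
which contradicts the choice of $\eta$. So $\|\hat v-\Pi(\xi)\|\to_p0$, which is the first claim. The second is (12). $\square$

**Proof of Theorem 3.2.** Take $p=2$ and $D=nr^2$. Let $v(\theta):=(\langle x_i-\bar x,\theta\rangle)_i$, so that $T=v(\Theta-\theta_0)$.

We use two chaining bounds [Dirksen (2015), Sections 3 and 5]. First, the supremum of a process with sub-Gaussian increments that vanishes at some point has $L^2$ norm at most $C\gamma_2$. Second, if a class $\mathcal H\ni0$ has radius $R$ and $\gamma_2$-functional $\gamma_2$ in the sub-Gaussian norm, then
$$
\mathbb E\sup_{h\in\mathcal H}\Bigl|\frac1n\sum_ih(x_i)^2-\mathbb Eh(x_1)^2\Bigr|\le C\Bigl(\frac{R\gamma_2}{\sqrt n}+\frac{\gamma_2^2}n\Bigr).
$$
Fix $M$, and let $\theta$ range over $M(\Theta_r-\Theta_r)$. The $\gamma_2$-functional of this set is $O(\sqrt n\,r^2)$ by the majorizing measure theorem. The first bound gives $\sup_\theta|\langle\bar x,\theta\rangle|=O_p(r^2)$. Apply the second to $\phi(\langle\cdot,\theta\rangle)$ for the Lipschitz functions $\phi(z)=z$ and $\phi(z)=\min(|z|,|z|^{3/2})$. We obtain
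$$
\sup_\theta\Bigl(\bigl||v(\theta)|^2-n|\theta|^2\bigr|+\chi(v(\theta))\Bigr)=O_p(nr^3).\tag{21}
$$

We may assume that (21) holds for $M=2$ with a nonrandom constant. Indeed, on the exceptional design event, whose probability is arbitrarily small, we can replace $T$ by $\{0\}$.

Since $0\le|v|^2-\ell(v)\le\chi(v)$, convexity gives $\|v(\theta)\|>|\theta|/(2r)$ for large $n$ and all $\theta\in\Theta-\theta_0$ with $|\theta|\ge2r$. Thus $T$ is closed, $T(1)\subset v(\Theta_{2r})$, and $\chi\le C_Mnr^3$ on $T(M)$.

Given $e$, the process $\langle e,v(\theta)\rangle=\sum_i(e_i-\bar e)\langle x_i,\theta\rangle$ has sub-Gaussian increments with constant $C|e|$. This proves (B.1). The bound on $\chi$ gives (B.2) with $v'=v$, and together with (12) it gives (B.4). For $v\in T(M)$, the vector $[v]_b-[v]_\delta$ has $O(nr^3)$ nonzero coordinates and squared norm $O(nr^3)$. The Gaussian width of such vectors is $O(nr^3\sqrt{\log(1/r)})=o(D)$, which is (B.3).

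We turn to consistency. If $v\in T$ and $\|v\|=1$, the Cauchy–Schwarz inequality gives
$$
D/2\le\sum_iv_i^21\{|v_i|\le1\}\le\bigl(|v|_1\chi(v)\bigr)^{1/2},
$$
so $|v|_1\ge cnr$. Hence, for each $c_1$, the set $\{v\in T:|v|_1\le c_1n\}$ lies in $T(C/r)$. By (B.1) its Rademacher average is $O(D/r)=o(n)$, and a bounded intercept adds $O(\sqrt n)$.

Symmetrization and contraction now give a uniform law of large numbers for each bounded Lipschitz function of the residuals. Tightness and the Arzelà–Ascoli theorem upgrade this to (GC). We apply [DSS, Theorem 3.6] conditionally on the design, along subsequences.

Theorem 3.1 now shows that $\ell(\hat v-\Pi(\xi))=o_p(D)$, and that $\hat\theta$ and $\theta^*$ are within $O_p(r)$ of $\theta_0$. Applying (21) to $\hat\theta-\theta^*$ proves both claims. $\square$

**Proof of Corollary 3.3.** (a) Here $\Pi$ is linear, of rank $q$ with probability tending to one. For bounded centered $e_1$, the variable $|\Pi(e)|^2$ then has conditional mean $q\operatorname{Var}(e_1)$ and variance $O(q)$. Approximating $\xi_1$ in $L^2$ gives $|\Pi(\xi)|^2/q\to_pV(Q)$. Now use Theorem 3.2 and (21).

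(b) The law of $T$ is invariant under rotations of $\mathbf 1^\perp$. Fix $z_0\perp\mathbf 1$ with $|z_0|^2=n$, and put $N(s):=|\Pi(sz_0)|$. Then $|\Pi(e)|$ has the law of $N(\hat s)$, where $\hat s$ is the sample standard deviation of $e$.

Adding the projection inequalities at $s$ and $s'$ gives
$$
\bigl(N(s')/s'-N(s)/s\bigr)\bigl(N(s')-N(s)\bigr)\le0.
$$
So $N(s)$ is nondecreasing and $N(s)/s$ is nonincreasing. In particular $N(\hat s)=(1+o_p(1))N(\operatorname{Var}(e_1)^{1/2})$. Apply this to $\xi$ and $\varepsilon$, and use Theorems 2.2 and 3.2. $\square$

**Proof of Theorem 3.4.** Take $p=2$ and $D=n^{1/3}$, and let $|\mu_i|\le b_0$. Consistency is [DSS, Theorems 3.6 and 3.8]. Condition (B.2) holds with $v'=[v]_b$, because $\mu+[v]_b$ is nondecreasing.

*Condition* (B.1). We may take $e_1$ centered with variance one. Let $v=m-\mu\in T(1)$. The vector $m^+:=(m-b_0-1)_+$ is nonnegative and nondecreasing, with $|m^+|_1\le D$. So
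$$
|\langle e,m^+\rangle|\le D\max_k\frac1k\Bigl|\sum_{i>n-k}e_i\Bigr|,
$$
which has $L^2$ norm at most $2D$ by Doob's inequality for reversed martingales. The part of $m$ below $-b_0-1$ is treated in the same way.

There remains $u:=[m]_{b_0+1}-\mu$, which satisfies $|u|^2\le CD$. Split the indices into $\lceil D\rceil$ consecutive blocks of length of order $n^{2/3}$. The block means satisfy $\sum_j\bar u_j^2\le Cn^{-1/3}$. By monotonicity, the variation of $u$ in an interior block $j$ is at most
$$
|\bar u_{j-1}|+|\bar u_{j+1}|+2(\bar\mu_{j+1}-\bar\mu_{j-1}),
$$
and in the two end blocks it is bounded.

Let $M_j$ be the largest absolute partial sum of $e$ in block $j$, so that $\|M_j\|_{L^2}\le Cn^{1/3}$. Summation by parts gives
$$
|\langle e,u\rangle|\le Cn^{-1/6}\Bigl(\sum_jM_j^2\Bigr)^{1/2}+\sum_jd_jM_j,
$$
with nonrandom $d_j\ge0$ of bounded sum. The right side has $L^2$ norm $O(D)$.

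*Condition* (B.3). Split the indices into $O(1)$ consecutive blocks on which $\mu$ varies by at most $\delta/2$. If $v_i>\delta$, then $v_k>\delta/2$ for all later $k$ in the same block. So $i$ is among the last $O(D)$ indices of its block. A symmetric statement holds if $v_i<-\delta$. Thus the vectors $[v]_b-[v]_\delta$ are supported on one set of $O(D)$ indices. They have bounded variation, so summation by parts bounds their Gaussian width by $O(\sqrt D)$.

*Condition* (B.4). We use the min-max formula, as in Zhang (2002). Let $e_1$ be centered and bounded, and let $\tilde m$ be the isotonic regression of $\mu+e$. Let $k_i$ be the largest $k\le n-i+1$ with $\mu_{i+k-1}-\mu_i\le k^{-1/2}$. Then $\tilde m_i-\mu_i$ is at most $k_i^{-1/2}$ plus the largest mean of at least $k_i$ consecutive errors ending at $i+k_i-1$. Doob's inequality gives $\mathbb E(\tilde m_i-\mu_i)_+^3\le Ck_i^{-3/2}$.

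Extend $\mu$ by constants beyond both ends. Call a dyadic interval of length $k$ *heavy* if $\mu$ increases on it by more than $k^{-1/2}/2$, and let $H_k$ count these intervals. Minimal heavy intervals have disjoint interiors, so the sum of $k^{-1/2}$ over them is at most $4b_0$. Every heavy interval contains a minimal one. Therefore $\sum_kH_kk^{-1/2}\le C$, with $k$ running over powers of two.

Since $\#\{i:k_i<k\}\le2kH_k+k$, it follows that $\sum_ik_i^{-3/2}\le C$. Negative parts are symmetric, and $\Pi(e)=\tilde m-\mu-\bar e\mathbf 1$. So $\chi(\Pi(e))=O_p(1)$. This is (B.4), because $D(D/n)^{1/2}=1$. $\square$

**Proof of Theorem 3.5.** Compactness gives closedness of $\mathcal M$ and (GC). Conditions (B.2) and (B.3) are trivial, because $|v|_\infty\to0$ uniformly on $T(M)$.

For (B.1) we may take $e_1$ symmetric with $\|e_1\|_{L^p}=1$. Choose an $r$-net of $T(1)$ in supremum norm with at most $e^{CD}$ points. Given the moduli $|e_i|$, Dudley's bound shows that passing to the net costs at most $C|e|r^{1-\alpha/2}$ in $L^p$. Unconditionally this is $O(D)$.

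On the net, split each $e_i$ at the level $n^{1/p}=r^{-s}$. For the bounded parts, the summands $e_iv_i$ are $O(1)$ and have total variance $O(D)$. Bernstein's inequality bounds the maximum over the net by $O(D)$ in $L^p$. The other parts contribute at most $Cr^s\sum_i|e_i|1\{|e_i|>n^{1/p}\}$, which has $L^p$ norm $O(1)$ by Rosenthal's inequality. This proves (B.1).

Finally, on $T(M)$ we have $\chi(v)\le C_MDr^{s(p-1)}\le C_MDr^{2/p}$. Together with (12), this gives (B.4). Theorem 3.1 applies, and $\ell(\hat v-\Pi(\xi))=|\hat v-\Pi(\xi)|^2$ with probability tending to one. $\square$
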